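\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\FF}{\mathbf F}
\newcommand{\OO}{\mathbf O}
\newcommand{\UU}{\mathbf U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
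\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\it #1 step.}}

\begin{document}

\title[A criterion for local rigidity on non commutative $L_p$-spaces]{A criterion for the local rigidity of actions of Kazhdan groups on non commutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a representation of a Kazhdan group $\Ga$ by linear isometries on the $L_p$-space of a finite factor $\N$, where $1\le p<\infty$ and $p\ne2$. Bekka proved that $\pi$ is locally rigid if $\N$ has Property (T) and the two actions by automorphisms of $\N$ attached to $\pi$ are ergodic. We replace ergodicity by a necessary and sufficient condition: for both actions, all $1$-cocycles with values in sufficiently small invariant corners of $\N$ are coboundaries. This holds when the fixed point algebras are finite dimensional, and it forces them to be finite dimensional up to one summand which is a factor of type $II_1$. We show that this summand does occur, for $\Ga=SL_n(\ZZ)$ and every $n\geq3$. The condition is necessary for every finite factor with separable predual. It is sufficient whenever $\N$ is full and the induced homomorphism to the outer automorphism group is locally rigid.
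\end{abstract}
\maketitle

\section{Introduction}

A homomorphism $\pi$ from a discrete group $\Ga$ to a topological group $G$ is called \emph{locally rigid} when its conjugacy class is an open subset of $\Hom(\Ga,G)$, for the topology of pointwise convergence. If $G$ is a Lie group and $\Ga$ is finitely generated, a theorem of Weil gives local rigidity as soon as $H^1(\Ga,\mathfrak g)=0$, where $\Ga$ acts on the Lie algebra $\mathfrak g$ of $G$ through $\Ad\circ\pi$ (see \cite[Chapter VI]{Rag}). For groups with Kazhdan's Property (T), on which we refer to \cite{BHV}, local rigidity theorems were obtained by Rapinchuk \cite{Rap} for finite dimensional unitary representations and by Fisher and Margulis \cite{FM} for isometric actions on compact manifolds.

We are concerned with the case, first studied by Bekka \cite{Bekka}, where $G$ is the group $\OO(L_p(\N))$ of surjective linear isometries of a non commutative $L_p$-space, with the strong operator topology. Throughout the paper, $1\leq p<\infty$, $p\neq2$, and $\N$ is a finite factor with normalized trace $\tau$ and \emph{with separable predual}. The last condition is automatic if $\N$ has Property (T) in the sense of Connes and Jones \cite{CJ}.

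By a theorem of Yeadon (\cite{Yeadon}; see \cite[Theorem 2.1]{Bekka}), the elements of $\OO(L_p(\N))$ are the maps $x\mapsto u\theta(x)$, where $u$ belongs to the unitary group $\UU(\N)$ and $\theta$ is an automorphism or an anti-automorphism of $\N$. Given a homomorphism $\pi:\Ga\to\OO(L_p(\N))$, write $\pi(g)x=u_g\theta_g(x)$. The elements $g$ for which $\theta_g$ is an automorphism form a subgroup $\Ga^+$ of index at most $2$, which acts on $\N$ in two ways:
$$\pi^l(g)=\theta_g,\qquad \pi^r(g)=\Ad(u_g)\theta_g\qquad (g\in\Ga^+).$$
The main theorem of \cite{Bekka} states that $\pi$ is locally rigid if $\Ga$ and $\N$ have Property (T) and both $\pi^l$ and $\pi^r$ are ergodic. Examples given there show that neither ergodicity nor Property (T) for $\N$ can simply be deleted.

Our aim is to determine exactly when $\pi$ is locally rigid. Let $\si$ be an action of a group $\Delta$ on $\N$, with fixed point algebra $\N^\si$, and let $e\in\N^\si$ be a projection. A \emph{cocycle in $e\N e$} is a map $a:\Delta\to\UU(e\N e)$ with $a_{gh}=a_g\si_g(a_h)$. It is a \emph{coboundary} if $a_g=w\si_g(w^*)$ for some $w\in\UU(e\N e)$.

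\begin{definition}
The action $\si$ is \emph{corner stable} if there is $\delta>0$ such that, for every projection $e\in\N^\si$ with $0<\tau(e)<\delta$, every cocycle in $e\N e$ is a coboundary.
\end{definition}

Our main result is the following criterion.

\begin{theorem}\label{T:main}
Assume that the group $\Ga$ and the finite factor $\N$ have Property (T). For a homomorphism $\pi:\Ga\to\OO(L_p(\N))$, the following are equivalent.
\begin{itemize}
\item[(i)] $\pi$ is locally rigid.
\item[(ii)] $\pi^l$ and $\pi^r$ are corner stable.
\item[(iii)] Each of the actions $\si=\pi^l$ and $\si=\pi^r$ satisfies one of the conditions:
\begin{itemize}
\item[(a)] $\N^\si$ is finite dimensional;
\item[(b)] $\N^\si$ is the direct sum of a finite dimensional algebra, possibly zero, and of a factor $P$ of type $II_1$, and there is a non-zero projection $e\in P$ such that every cocycle in $e\N e$ is a coboundary.
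\end{itemize}
\end{itemize}
\end{theorem}

In particular, ergodicity in Bekka's theorem can be weakened to the finite dimensionality of the two fixed point algebras. For representations given by multiplications, this is often the whole answer.

\begin{corollary}\label{C:mult}
Assume that $\Ga$ and $\N$ have Property (T) and that $\Ga$ has a non-trivial finite dimensional unitary representation. Let $a,b:\Ga\to\UU(\N)$ be homomorphisms. The representation $\pi(g)x=a_gxb_g^*$ on $L_p(\N)$ is locally rigid if and only if $a(\Ga)'\cap\N$ and $b(\Ga)'\cap\N$ are finite dimensional.
\end{corollary}

One might therefore expect that (b) never happens for groups such as $SL_n(\ZZ)$, so that local rigidity would be equivalent to finite dimensionality. This is false.

\begin{theorem}\label{T:SL}
Let $n\geq3$. There are a factor $\N$ of type $II_1$ with Property (T) and an outer action $\si$ of $SL_n(\ZZ)$ on $\N$ such that $\N^\si$ is an irreducible subfactor of type $II_1$ and every cocycle in $\N$ is a coboundary. In particular, $\si$ is locally rigid in $\OO(L_p(\N))$.
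\end{theorem}

The trivial action of $SL_n(\ZZ)$ on $\N$ also has a factor of type $II_1$ as fixed point algebra, and it is not locally rigid. So the cohomological clause in (b) cannot be omitted either.

Next we remove Property (T) for $\N$. Call $\pi$ \emph{outer rigid} if, for every sequence of homomorphisms $\rho_n\to\pi$, there are $U_n\to1$ in $\OO(L_p(\N))$ and unitaries $a_{n,g},b_{n,g}\in\N$, tending to $1$ in $L_2(\N)$ for each $g$, such that for all large $n$
$$U_n\rho_n(g)U_n^{-1}x=a_{n,g}\,\pi(g)(x)\,b_{n,g}^*\qquad (g\in\Ga,\ x\in\N).$$

\begin{theorem}\label{T:general}
Let $\Ga$ be a Kazhdan group and $\N$ any finite factor with separable predual. A homomorphism $\pi:\Ga\to\OO(L_p(\N))$ is locally rigid if and only if it is outer rigid and $\pi^l$ and $\pi^r$ are corner stable. Moreover, conditions (ii) and (iii) of Theorem~\ref{T:main} remain equivalent.
\end{theorem}

Thus condition (iii) is necessary for local rigidity with no assumption on $\N$. We do not claim to decide outer rigidity for every factor, but for full factors it is a question about outer automorphisms. Recall that $\N$ is \emph{full} if $\Inn(\N)$ is closed in $\Aut(\N)$. In that case the quotient $\Out_{\rm e}(\N)$ of the group of automorphisms and anti-automorphisms by $\Inn(\N)$ is a Polish group, in which $\Out(\N)$ is open of index at most $2$. The classes of the $\theta_g$ define a homomorphism $\overline\pi:\Ga\to\Out_{\rm e}(\N)$.

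\begin{corollary}\label{C:full}
Let $\Ga$ be a Kazhdan group and let $\N$ be full. The three conditions of Theorem~\ref{T:main} are equivalent for every $\pi$ such that $\overline\pi$ is locally rigid in $\Out_{\rm e}(\N)$. They are equivalent for all $\pi$ in each of the following cases:
\begin{itemize}
\item[(1)] $\Out(\N)$ is countable;
\item[(2)] $\Out(\N)$ is a compact Lie group;
\item[(3)] $\Out(\N)$ is a Lie group and $\Ga=SL_n(\ZZ)$ with $n\geq3$.
\end{itemize}
\end{corollary}

Factors with Property (T) fall under (1) by \cite{CJ}. Every second countable Lie group is the outer automorphism group of a full factor of type $II_1$, by a theorem of Vaes \cite{VaesOut}.

Finally, under Property (T), \emph{every} representation is locally rigid outside a small corner, with bounds that do not depend on the representation.

\begin{theorem}\label{T:quant}
Assume that $\Ga$ and $\N$ have Property (T). There are a finite set $S\subset\Ga$, a finite subset $F$ of the unit ball of $\N$ and a constant $C$ with the following property. Let $\pi,\rho:\Ga\to\OO(L_p(\N))$ be any homomorphisms and put
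$$d=\max_{s\in S,\,x\in F}\Vert\rho(s)x-\pi(s)x\Vert_2 .$$
Then there are $w_1,w_2\in\UU(\N)$ with $\Vert w_i-1\Vert_2\leq Cd$ and projections $e\in\N^{\pi^r}$, $f\in\N^{\pi^l}$ of trace at most $Cd^2$ such that the isometry $U:x\mapsto w_1xw_2^*$ satisfies
$$U^{-1}\rho(g)Ux=\pi(g)x\qquad\text{for all } g\in\Ga,\ x\in(1-e)L_p(\N)(1-f).$$
\end{theorem}

In the ergodic case, $e=f=0$ for small $d$. The conjugating unitaries are then at distance $O(d)$ from $1$, where \cite[Remark 3.1]{Bekka} gives $O(\sqrt d)$.

The sufficiency of our criterion follows the scheme of \cite{Bekka}, which rests on a result of Kawahigashi \cite[Theorem 7]{Kawa} on ergodic cocycles and on a lemma of Nicoara, Popa and Sasyk \cite{NPS} on projective representations. Without ergodicity, that scheme produces partial isometries in place of unitaries. For the necessity, we alter the action on a small corner, as is done in a special case in \cite[Example 8]{Kawa} and \cite[Example 4.2]{Bekka}, and we show that one of three conjugacy invariants must change unless (a) or (b) holds. Here we use the comparison of cocycles of Connes and Takesaki \cite{CT}, and a separability argument which goes back to Connes \cite{Connes} and Popa \cite{PopaCorr} (see \cite[Section 2.6]{FIT} for a recent account). Theorem~\ref{T:SL} relies on the relative strong solidity theorem of Popa and Vaes \cite{PV} and on Popa's cocycle superrigidity theorem \cite{PopaCSR}. The first cohomology of certain actions of Kazhdan groups on the hyperfinite factor was computed by Popa in \cite{PopaNC}; on that factor, no action of an infinite Kazhdan group is locally rigid (Example~\ref{E:McDuff}).

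Section~\ref{S:prelim} contains the results on cocycles. Theorems~\ref{T:main}, \ref{T:general} and \ref{T:quant} and the corollaries are deduced in Section~\ref{S:proofs}. Section~\ref{S:comments} gives the proof of Theorem~\ref{T:SL} and some further examples.

\section{Preliminaries}\label{S:prelim}

\subsection{Isometries and multiplication operators}\label{SS:isom}

Put $G=\OO(L_p(\N))$, and write $U=(u,\theta)$ for the isometry $x\mapsto u\theta(x)$. The norms $\Vert\cdot\Vert_p$ and $\Vert\cdot\Vert_2$ define the same topology on bounded subsets of $\N$. Hence $(u_n,\theta_n)\to(u,\theta)$ in $G$ if and only if $u_n\to u$ and $\theta_n(x)\to\theta(x)$ in $L_2(\N)$ for all $x\in\N$. The isometries for which $\theta$ is an automorphism form a closed subgroup $G^+$ of index at most $2$, which is therefore open.

The group $G$ is Polish, and $\Hom(\Ga,G)$ is a Polish space for countable $\Ga$. We shall use the following form of Effros' theorem \cite{Effros}: \emph{if a Polish group acts continuously on a Polish space and the orbit of a point $x$ is open, then the map $g\mapsto gx$ is open.}

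It is convenient to treat left and right multiplications together. Let $\M=\N\oplus\N$, with the trace $\tau(a,b)=(\tau(a)+\tau(b))/2$. For $c=(a,b)\in\M$, let
$$m(c)x=axb^*\qquad(x\in L_p(\N)).$$
The map $m$ is multiplicative. Its restriction to $\UU(\M)$ is a homomorphism to $G$. The kernel of this homomorphism consists of the scalar unitaries, and its image $I$ is the set of all $(u,\theta)$ with $\theta$ inner. For $U=(u,\theta)\in G$, define
$$\widehat U(a,b)=\begin{cases}(u\theta(a)u^*,\theta(b))&\text{if }U\in G^+,\\ (u\theta(b^*)u^*,\theta(a^*))&\text{if }U\notin G^+.\end{cases}$$
This is a $*$-automorphism of the ring $\M$, linear in the first case and conjugate linear in the second. It extends to a unitary or antiunitary operator on $L_2(\M)$, which respects polar decompositions. From the definitions,
\begin{equation}\label{E:conj}
Um(c)U^{-1}=m(\widehat U(c))\qquad(c\in\M).
\end{equation}
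Applying this to the elements $(a,1)$ and $(1,b)$, we see that $U\mapsto\widehat U$ is a homomorphism. Also, $\widehat{m(c)}=\Ad(c)$ for unitary $c$. By \eqref{E:conj}, $I$ is normal in $G$, and $G/I$ is identified with $\Out_{\rm e}(\N)$.

\subsection{Cocycles attached to a representation}

Let $\pi\in\Hom(\Ga,G)$ and put $\al_g=\widehat{\pi(g)}$. For $g\in\Ga^+$ we have $\al_g=\pi^r(g)\oplus\pi^l(g)$. The other elements of $\Ga$ exchange the two summands of $\M$. In particular, conjugating $\pi$ by an element of $G^+$ conjugates each of $\pi^l$ and $\pi^r$ by an automorphism of $\N$.

Cocycles and coboundaries for $\al$ in an invariant corner of $\M$ are defined as in the introduction. By \eqref{E:conj}, if $c$ is a cocycle in $\M$, then $g\mapsto m(c_g)\pi(g)$ is a homomorphism. If $c_g=w\al_g(w^*)$, this homomorphism is the conjugate of $\pi$ by $m(w)$. The following version of Shapiro's lemma takes care of anti-automorphisms.

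\begin{lemma}\label{L:Shapiro}
\begin{itemize}
\item[(i)] Let $r\in\M$ be an $\al$-invariant projection and $c$ a cocycle in $r\M r$. If the restriction of $c$ to $\Ga^+$ is a coboundary, then so is $c$.
\item[(ii)] Let $e\in\N^{\pi^r}$ be a projection and $a$ a cocycle for $\pi^r$ in $e\N e$. There is a cocycle $c$ for $\al$ in $\M$ such that $\Vert c_g-1\Vert_2\le2\tau(e)^{1/2}$ for all $g\in\Ga$, and such that the first component of $c_g$ is $a_g+1-e$ for $g\in\Ga^+$. The same holds for $\pi^l$ and the second component.
\end{itemize}
\end{lemma}

\begin{proof}
If $\Ga=\Ga^+$, then (i) is trivial, and for (ii) we take $c_g=(a_g+1-e,1)$. Otherwise, fix $s\in\Ga\setminus\Ga^+$.

(i) The formula $T_gx=c_g\al_g(x)$ defines an action of $\Ga$ on $r\M r$ by additive maps, and $c$ is a coboundary exactly when $T$ fixes a unitary of $r\M r$. Let $(w_1,w_2)$ be such a unitary fixed by $\Ga^+$. Then $(w_1,0)$ is fixed by $\Ga^+$, and $(w_1,0)+T_s(w_1,0)$ is a unitary of $r\M r$ fixed by $\Ga$.

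(ii) Put $x_h=(a_h+1-e,0)$ for $h\in\Ga^+$ and
$$c_g=\sum_{t\in\{1,s\}}\al_t(x_{t^{-1}gt'}),$$
where $t'\in\{1,s\}$ is determined by $t^{-1}gt'\in\Ga^+$. The two terms are unitaries of the two summands of $\M$. If $t''\in\{1,s\}$ and $t'^{-1}ht''\in\Ga^+$, the component of $c_g\al_g(c_h)$ in the summand $\al_t(\N\oplus0)$ is
$$\al_t\bigl(x_{t^{-1}gt'}\,\al_{t^{-1}gt'}(x_{t'^{-1}ht''})\bigr)=\al_t(x_{t^{-1}ght''}).$$
So $c$ is a cocycle. The two remaining properties are clear from the formula.
\end{proof}

\subsection{Small perturbations of representations of Kazhdan groups}

If $\Ga$ has Property (T), there are a finite generating set $S$ and $\eps>0$ such that, for every unitary or orthogonal representation $T$ of $\Ga$, the distance from any vector $\xi$ to the space of invariant vectors is at most $\eps^{-1}\max_{s\in S}\Vert T_s\xi-\xi\Vert$ (see \cite[Chapter 1]{BHV}). We call $(S,\eps)$ a Kazhdan pair.

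\begin{proposition}\label{P:small}
Let $(S,\eps)$ be a Kazhdan pair for $\Ga$ and $0\le\eta\leq\eps/3$. Let $\pi,\rho\in\Hom(\Ga,G)$ and $\al_g=\widehat{\pi(g)}$. Assume that for $s\in S$ we have $\rho(s)=m(c_s)\pi(s)$, where $c_s\in\UU(\M)$ and $\Vert c_s-1\Vert_2\leq\eta$. Then there are $w\in\UU(\M)$, an $\al$-invariant projection $r\in\M$ and a cocycle $b$ in $r\M r$ such that $\Vert w-1\Vert_2\leq6\eta/\eps$, $\tau(r)\leq8\eta^2/\eps^2$ and
$$m(w)^{-1}\rho(g)m(w)=m(b_g+1-r)\pi(g)\qquad(g\in\Ga).$$
\end{proposition}

\begin{proof}
Since $I$ is normal and $S$ generates $\Ga$, we can write $\rho(g)=m(c_g)\pi(g)$ with $c_g\in\UU(\M)$ for all $g$. By \eqref{E:conj}, $c_g\al_g(c_h)=\mu_{g,h}c_{gh}$ for scalars $\mu_{g,h}$ of modulus one. So the unitary or antiunitary operators $T_g\xi=c_g\al_g(\xi)$ on $L_2(\M)$ satisfy $T_gT_h=\mu_{g,h}T_{gh}$.

We remove $\mu$ by the method of \cite[Lemma 1.1]{NPS}. Conjugation by the $T_g$ is an orthogonal representation of $\Ga$ on the real Hilbert space of self-adjoint Hilbert--Schmidt operators on $L_2(\M)$. Let $E$ be the projection onto $\CC1$. Then
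$$\Vert T_sET_s^{-1}-E\Vert_{HS}^2=2-2|\tau(c_s)|^2\leq2\eta^2\qquad(s\in S).$$
Hence there is a self-adjoint Hilbert--Schmidt operator $A$, commuting with all $T_g$, with $\Vert A-E\Vert\leq\kappa:=\sqrt2\eta/\eps<1/2$. By the min-max principle, $A$ has exactly one eigenvalue $t>1/2$, and it is simple. A unit eigenvector $\xi_0$ satisfies $t(1-E)\xi_0=(1-E)(A-E)\xi_0$, so that $\Vert(1-E)\xi_0\Vert_2\leq2\kappa$. The orthogonal projection $\xi$ of $1$ onto $\CC\xi_0$ therefore satisfies
$$\Vert\xi-1\Vert_2\leq2\kappa<1.$$
The line $\CC\xi$ is invariant under each $T_g$. Multiplying $c_g$ by a scalar of modulus one, which does not change $m(c_g)$, we may assume that $T_g\xi=\xi$ for all $g$. Then $\mu=1$, that is, $c$ is a cocycle.

Let $\xi=v|\xi|$ be the polar decomposition. From $c_g\al_g(\xi)=\xi$ we get $\al_g(|\xi|)=|\xi|$ and $c_g\al_g(v)=v$. The projection $r=1-v^*v$ is thus $\al$-invariant, and $\tau(r)=\Vert(1-\xi)r\Vert_2^2\leq4\kappa^2$. As $\M$ is finite, there is $w\in\UU(\M)$ with $w(1-r)=v$. Since $\tau(|\xi|)\geq{\rm Re}\,\tau(\xi)$, we have
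$$\Vert w-\xi\Vert_2=\Vert1-|\xi|\Vert_2\leq\Vert1-\xi\Vert_2,$$
and so $\Vert w-1\Vert_2\leq4\kappa$. The cocycle $c'_g=w^*c_g\al_g(w)$ satisfies $c'_g(1-r)=w^*v=1-r$. Therefore $c'_g=b_g+1-r$ for a cocycle $b$ in $r\M r$. Finally, $m(w)^{-1}\rho(g)m(w)=m(c'_g)\pi(g)$ by \eqref{E:conj}.
\end{proof}

\subsection{Equivariant modules and corner stability}\label{SS:modules}

Let $\si$ be an action of a group $\Delta$ on a factor $\N$ of type $II_1$. A \emph{module} for $\si$ will be a right Hilbert $\N$-module $H$ of finite Murray--von Neumann dimension, together with a unitary representation $T$ of $\Delta$ on $H$ such that
$$T_g(\xi x)=T_g(\xi)\si_g(x)\qquad(\xi\in H,\ x\in\N).$$
Morphisms are the bounded operators which intertwine the actions of $\N$ and of $\Delta$. Two modules are \emph{disjoint} if there is no non-zero morphism between them.

The endomorphisms of $H$ form a finite von Neumann algebra $\End(H)$, with a faithful normal trace whose value on a projection $q$ is $\dim qH$. Submodules correspond to projections of $\End(H)$. Two submodules are isomorphic exactly when the projections are equivalent, and disjoint exactly when the projections have orthogonal central supports. We say that $H$ is \emph{abelian}, or \emph{of type II}, if $\End(H)$ is abelian, or of type $II_1$. A module is of type II if and only if it has no non-zero abelian submodule. We need four elementary facts.

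\medskip
(M1) Let $L=L_2(\N)$, with $T=\si$. Then $\End(L)=\N^\si$. For a projection $e\in\N^\si$ and a cocycle $a$ in $e\N e$, let $L_a$ be $eL_2(\N)$ with $T_g\xi=a_g\si_g(\xi)$. Then $L_a\cong eL$ if and only if $a$ is a coboundary. Every module of dimension $\tau(e)$ is isomorphic to some $L_a$. Indeed, it is isomorphic to $eL_2(\N)$ as an $\N$-module, and the unitary $T_g\si_g^{-1}$ commutes with the right action of $\N$, so it belongs to $e\N e$.

\medskip
(M2) Let $a$ be a cocycle in $\N$ and $\si^a_g=\Ad(a_g)\si_g$. Replacing $T_g$ by $\xi\mapsto T_g(\xi)a_g^*$ gives a bijection from modules for $\si$ to modules for $\si^a$, which changes neither dimensions nor morphisms. It takes $L_a$ to $L_2(\N)$ with the action $\si^a$.

\medskip
(M3) If $H\neq0$ is of type II and $t>0$, there is a module $H^{(t)}$ of type II and of dimension $t$ which is disjoint from exactly the same modules as $H$. Indeed, choose $k\geq t/\dim H$ and take the range of a projection of $\End(H^{\oplus k})$ whose centre-valued trace is the scalar $t/(k\dim H)$.

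\medskip
(M4) Assume that $\End(K)$ is a factor, that no non-zero submodule of $H$ is disjoint from $K$, and that $\dim H=\dim K$. Then $H\cong K$. Indeed, the projection onto $K$ has central support $1$ in $\End(H\oplus K)$. So this algebra is a finite factor, in which projections of equal trace are equivalent.

\medskip
The next proposition is the heart of the necessity part of our criterion. Note that condition (ii) allows conjugation by an arbitrary automorphism, which need be neither inner nor close to the identity.

\begin{proposition}\label{P:stable}
Let $\si$ be an action of a Kazhdan group $\Delta$ on a finite factor $\N$ with separable predual. The following are equivalent.
\begin{itemize}
\item[(i)] $\si$ is corner stable.
\item[(ii)] There is $\delta>0$ such that, for every projection $e\in\N^\si$ with $0<\tau(e)<\delta$ and every cocycle $a$ in $e\N e$, the action $g\mapsto\Ad(a_g+1-e)\si_g$ is conjugate to $\si$ in $\Aut(\N)$.
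\item[(iii)] $\si$ satisfies condition (a) or condition (b) of Theorem~\ref{T:main}.
\end{itemize}
\end{proposition}

\begin{proof}
If $B=\N^\si$ is finite dimensional, the traces of its non-zero projections are bounded below, and all three conditions hold. So assume that $B$ is infinite dimensional. Then $\N$ is of type $II_1$, and $B$ has non-zero projections of arbitrarily small trace. It is clear that (i) implies (ii).

Suppose that (b) holds, with a projection $e_0\in P$. A projection $e\in B$ of small enough trace belongs to $P$ and has $\tau(e)\le\tau(e_0)$. After conjugating by a unitary of $B$, we may assume that $e\leq e_0$. If $a$ is a cocycle in $e\N e$, then $L_a\oplus(e_0-e)L\cong e_0L$ by (M1). Hence $L_a\cong e'L$ for a projection $e'\in P$ with $\tau(e')=\tau(e)$. As $P$ is a factor, $L_a\cong eL$. Thus (iii) implies (i).

Assume now (ii). Call a module \emph{ample} if it is not disjoint from any non-zero module of type II. By (M1) and (M2), we have:

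\medskip
$(*)$ \emph{Let $e\in B$ be a projection with $0<\tau(e)<\delta$, let $K$ be a module of dimension $\tau(e)$, and put $L'=(1-e)L\oplus K$. Then there is a trace preserving isomorphism $\End(L')\cong B$, and $L'$ is ample if and only if $L$ is ample.}

\step{First} \emph{There is $\delta_1>0$ such that all modules of dimension less than $\delta_1$ are of type II.}

Otherwise there are non-zero abelian modules of arbitrarily small dimension. Taking countable direct sums, we obtain modules of every dimension. Fix a projection $e\in B$ with $0<t=\tau(e)<\delta$. For a module $H$, let $\nu_k(H)$ be the sum of the traces of the units of the summands of type $I_j$, $j\geq k$, of $\End(H)$. Since $B$ is finite, $\nu_k(L)\to0$. Choose $n$ with $\nu_n(L)<t/2$.

Let $H$ be an abelian module with $0<\dim H<t/(2n)$, and let $k$ be the integer part of $t/\dim H$. Then $k\geq n$ and $k\dim H>t/2$. Let $K=H^{\oplus k}\oplus H'$, where $H'$ is any module of dimension $t-k\dim H$. In $\End(L')$, the projection onto $H^{\oplus k}$ is a sum of $k$ equivalent abelian projections. It therefore lies in the sum of the summands of type $I_j$ with $j\geq k$. So $\nu_n(L')>t/2>\nu_n(L)$, contradicting $(*)$.

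\medskip
It follows that the type I part of $B$ has no non-zero projection of trace less than $\delta_1$, and so is finite dimensional. Let $P=Bz$ be the type $II_1$ part of $B$, where $z$ is a central projection. Then $z\neq0$.

\step{Second} \emph{The module $L$ is ample.}

Let $(K_i)$ be a maximal family of pairwise disjoint modules of type II of the form $K_i=L_{a^i}$, with $a^i$ a cocycle in $\N$. Let $(S,\eps)$ be a Kazhdan pair for $\Delta$. For $i\neq j$ we have
$$\max_{s\in S}\Vert a^i_s-a^j_s\Vert_2\geq\eps.$$
Indeed, if not, the representation $\xi\mapsto a^i_g\si_g(\xi)(a^j_g)^*$ on $L_2(\N)$ has a non-zero invariant vector, and left multiplication by its polar part is a non-zero morphism from $K_j$ to $K_i$. Since $L_2(\N)$ is separable, the family is countable.

By maximality, (M1) and (M3), no non-zero module of type II is disjoint from all the $K_i$. Fix $e$ as in $(*)$ and numbers $t_i>0$ with sum $\tau(e)$. Then $K=\bigoplus_iK_i^{(t_i)}$ is ample. Hence $L'$ is ample, and so is $L$ by $(*)$.

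\step{Third} \emph{The algebra $P$ is a factor.}

Suppose that the centre of $P$ is infinite dimensional. Choose a central projection $e\in P$ with $0<\tau(e)<\min(\delta,\tau(z))$, and let $K=((z-e)L)^{(\tau(e))}$. Then $L'$ is disjoint from the module $eL$, which is of type II. So $L'$ is not ample, contradicting $(*)$ and the second step.

The centre of $B$ is thus finite dimensional. Suppose that $P$ has two distinct minimal central projections $z_1$ and $z_2$. For every small $t>0$, choose a projection $e\leq z_1$ in $P$ of trace $t$, and let $K=(z_2L)^{(t)}$. The submodule $z_2L\oplus K$ of $L'$ is disjoint from its orthogonal complement. So $\End(L')$, and hence $B$, has a central projection of trace $\tau(z_2)+t$. This is impossible for infinitely many $t$.

\step{Fourth} \emph{Condition (b) holds.}

Let $e\in P$ be a projection with $0<\tau(e)<\delta_1$, and $a$ a cocycle in $e\N e$. A non-zero submodule $H$ of $L_a$ is of type II by the first step, so it is not disjoint from $L$ by the second step. It is disjoint from $(1-z)L$, whose endomorphism algebra is of type I. Hence $H$ is not disjoint from $zL$, nor from $eL$, since $P$ is a factor. By (M4), $L_a\cong eL$. So $a$ is a coboundary.
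\end{proof}

\section{Proofs of Theorems~\ref{T:main}, \ref{T:general} and \ref{T:quant}}\label{S:proofs}

\subsection{The case of an arbitrary factor}

We begin with Theorem~\ref{T:general}. The subgroup $\Ga^+$ has finite index and so has Property (T). The last assertion of the theorem is therefore contained in Proposition~\ref{P:stable}.

Assume that $\pi$ is outer rigid and that $\pi^l$ and $\pi^r$ are corner stable. Let $\rho_n\to\pi$. We have to show that $\rho_n$ is conjugate to $\pi$ for large $n$. By outer rigidity and Proposition~\ref{P:small}, $\rho_n$ is conjugate for large $n$ to
$$g\mapsto m(b^{(n)}_g+1-r_n)\pi(g),$$
where $r_n=(e_n,f_n)$ is an $\al$-invariant projection, $\tau(r_n)\to0$, and $b^{(n)}$ is a cocycle in $r_n\M r_n$. The restriction of $b^{(n)}$ to $\Ga^+$ is a pair formed of a cocycle for $\pi^r$ in $e_n\N e_n$ and a cocycle for $\pi^l$ in $f_n\N f_n$. For large $n$, both are coboundaries. By Lemma~\ref{L:Shapiro}(i), $b^{(n)}$ is a coboundary, and so is $b^{(n)}+1-r_n$. Hence $\rho_n$ is conjugate to $\pi$.

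Conversely, assume that $\pi$ is locally rigid. By Effros' theorem, the map $U\mapsto U\pi U^{-1}$ is open. So if $\rho_n\to\pi$, there are $U_n\to1$ with $U_n\rho_nU_n^{-1}=\pi$ for large $n$. In particular, $\pi$ is outer rigid.

Effros' theorem also shows that the $G^+$-orbit of $\pi$ is open. Thus there is $\delta>0$ such that $\rho(g)=m(c_g)\pi(g)$ defines an element of this orbit whenever $c$ is a cocycle in $\M$ with $\sup_g\Vert c_g-1\Vert_2\leq2\delta^{1/2}$. Let $e\in\N^{\pi^r}$ be a projection with $0<\tau(e)<\delta$ and let $a$ be a cocycle in $e\N e$. Take for $c$ the cocycle given by Lemma~\ref{L:Shapiro}(ii). Then
$$\rho^r(g)=\Ad(a_g+1-e)\pi^r(g)\qquad(g\in\Ga^+),$$
and this action is conjugate to $\pi^r$. By Proposition~\ref{P:stable}, $\pi^r$ is corner stable. The same argument applies to $\pi^l$. This proves Theorem~\ref{T:general}. \qed

\subsection{The case of a full factor}

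We now prove Corollary~\ref{C:full}. Assume that $\N$ is full and $\overline\pi$ is locally rigid. By Theorem~\ref{T:general}, it is enough to show that $\pi$ is outer rigid.

Let $\rho_n\to\pi$. By Effros' theorem, there are $\gamma_n\to1$ in $\Out_{\rm e}(\N)$ with $\gamma_n\overline\rho_n\gamma_n^{-1}=\overline\pi$ for large $n$. The quotient map is open, so we can lift $\gamma_n$ to $U_n\in G$ with $U_n\to1$. Fix $g\in\Ga$. The isometries
$$U_n\rho_n(g)U_n^{-1}\pi(g)^{-1}=(u_n,\theta_n)$$
tend to $1$, and $\theta_n$ is inner for the large $n$ above. The map $\Ad:\UU(\N)\to\Inn(\N)$ is a continuous surjective homomorphism between Polish groups, hence is open. So $\theta_n=\Ad(v_n)$ with $v_n\to1$, and $(u_n,\theta_n)=m(u_nv_n,v_n)$. Thus $\pi$ is outer rigid.

It remains to see that $\overline\pi$ is always locally rigid in the three cases listed. In case (1), the Polish group $\Out_{\rm e}(\N)$ is countable, hence discrete, and $\Ga$ is finitely generated. In the other two cases we apply Weil's theorem. In case (2), $\Ga$ preserves an inner product on the Lie algebra $\mathfrak g$ of $\Out_{\rm e}(\N)$, so $H^1(\Ga,\mathfrak g)=0$ by Property (T) \cite[Theorem 2.12.4]{BHV}. In case (3), the first cohomology of $\Ga$ vanishes for all finite dimensional real representations \cite[Chapter IX]{Margulis}. \qed

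\subsection{The case of a factor with Property (T)}

If $\N$ has Property (T), then $\Inn(\N)$ is open in $\Aut(\N)$ by \cite{CJ}. So $\N$ is full and $\Out(\N)$ is countable, and Theorem~\ref{T:main} is a special case of Corollary~\ref{C:full}.

\begin{proof}[Proof of Corollary~\ref{C:mult}]
Here $\pi^r=\Ad\circ\, a$ and $\pi^l=\Ad\circ\, b$. By Theorem~\ref{T:main}, we need only show that $\Ad\circ\, a$ is not corner stable when $a(\Ga)'\cap\N$ is infinite dimensional. In that case $\N$ is of type $II_1$ and $a(\Ga)'\cap\N$ has non-zero projections $e$ of arbitrarily small trace. The cocycles in $e\N e$ are the maps $g\mapsto\varphi(g)a_g^*$, where $\varphi:\Ga\to\UU(e\N e)$ is a homomorphism. Such a cocycle is a coboundary if and only if $\varphi$ is unitarily conjugate to $g\mapsto a_ge$. Since $e\N e$ contains all matrix algebras, there is a non-trivial $\varphi$. It is not conjugate to the trivial homomorphism, so one of the two gives a cocycle which is not a coboundary.
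\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quant}]
We use the quantitative form of the theorem of Connes and Jones given in \cite[Proposition 2.7]{Bekka}, together with the openness of $G^+$. There are a finite subset $F$ of the unit ball of $\N$, containing $1$, and constants $t_0,C_0>0$ with this property: if $\theta$ is an automorphism or anti-automorphism and $t=\max_{x\in F}\Vert\theta(x)-x\Vert_2\leq t_0$, then $\theta=\Ad(v)$ with $\Vert v-1\Vert_2\leq C_0t$. Let $(S,\eps)$ be a Kazhdan pair for $\Ga$. Choose $d_0>0$ with $2d_0\leq t_0$ and $(1+2C_0)d_0\leq\eps/3$. If $d>d_0$, the conclusion holds with $w_1=w_2=e=f=1$, provided that $C\geq d_0^{-2}$.

Let $d\leq d_0$ and $s\in S$, and write $\pi(s)^{-1}\rho(s)=(u,\theta)$. Elements of $G$ preserve $\Vert\cdot\Vert_2$. So $\Vert u-1\Vert_2\leq d$ and $\Vert\theta(x)-x\Vert_2\leq2d$ for $x\in F$. Hence $(u,\theta)=m(uv,v)$ with $\Vert v-1\Vert_2\leq2C_0d$. By \eqref{E:conj}, $\rho(s)=m(c_s)\pi(s)$ with $c_s=\al_s(uv,v)$.

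Proposition~\ref{P:small} applies with $\eta=(1+2C_0)d$. It gives $w=(w_1,w_2)$ and $r=(e,f)$ with the required bounds. The space $(1-e)L_p(\N)(1-f)$ is the range of $m(1-r)$. It is invariant under $\pi$ by \eqref{E:conj}, and $m(b_g+1-r)$ is the identity on it. The theorem follows.
\end{proof}

\begin{remark}
The order $d^2$ in Theorem~\ref{T:quant} cannot be improved in general. Let $\N$ be of type $II_1$ and let $\pi$ be trivial. Let $\rho(g)$ be left multiplication by $\varphi(g)+1-e_0$, where $e_0$ is a small projection and $\varphi$ is a non-trivial irreducible representation of $\Ga$ in a unital matrix subalgebra of $e_0\N e_0$. Then $0<d\leq2\tau(e_0)^{1/2}$, and the space of fixed vectors of $\rho$ is $(1-e_0)L_p(\N)$. If the conclusion of the theorem holds with $f\neq1$, then $e_0w_1(1-e)=0$. Hence $\tau(e)\geq\tau(e_0)\geq d^2/4$.
\end{remark}

\section{On the conditions in Theorems~\ref{T:main} and \ref{T:general}}\label{S:comments}

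\subsection{Infinite dimensional fixed point algebras: proof of Theorem~\ref{T:SL}}

We first state the results of deformation/rigidity theory that we use. Let $\Lambda$ be a non-elementary hyperbolic group with a trace preserving action on a tracial von Neumann algebra $B$. Let $M=B\rtimes\Lambda$, with canonical unitaries $u_h$, and let $\langle M,e_B\rangle$ be the basic construction, with its canonical trace $\Tr$. For a finite set $\Phi\subset\Lambda$, let $P_\Phi$ be the orthogonal projection of $L_2(M)$ onto $\bigoplus_{h\in\Phi}u_hL_2(B)$.

Call a subset $\mathcal X$ of the unit ball of $M$ \emph{tight} if $\sup_{x\in\mathcal X}\Vert x-P_\Phi x\Vert_2\to0$ as $\Phi$ increases to $\Lambda$. A product of two tight sets is tight. This follows from $\Vert P_\Phi x\Vert\leq|\Phi|$ and
$$xy=(x-P_\Phi x)y+(P_\Phi x)(y-P_\Psi y)+(P_\Phi x)(P_\Psi y),$$
on choosing first $\Phi$ and then $\Psi$. For a projection $q\in M$ and a von Neumann subalgebra $D\subset qMq$, write $D\prec B$ if $L_2(q\langle M,e_B\rangle q,\Tr)$ has a non-zero $D$-central vector. This is one of the equivalent forms of Popa's intertwining relation \cite[Theorem 2.1]{PopaI}.

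\begin{itemize}
\item[(R1)] \cite[Lemma 2.4 and Proposition 2.6]{VaesCoh} If $D\subset M$ is a von Neumann subalgebra, there is a projection $q$, commuting with the normalizer of $D$, such that the unit ball of $D(1-q)$ is tight and $Dq\not\prec B$.
\item[(R2)] \cite[Theorem 1.4]{PV} If $q\ne 0$, $D\subset qMq$ is abelian and $D\not\prec B$, then the algebra generated by the normalizer of $D$ in $qMq$ is amenable relative to $B$. In particular (see \cite[Theorem 2.1]{OP}), the action of this normalizer by conjugation on $L_2(q\langle M,e_B\rangle q,\Tr)$ has almost invariant vectors.
\item[(R3)] \cite[Theorem 0.1]{PopaCSR} Let $\Ga$ be an infinite Kazhdan group, $Z=[0,1]^\Ga$ its Bernoulli shift, and $Y$ any standard probability space with a measure preserving action of $\Ga$. Every measurable cocycle over $Y\times Z$ with values in $U(k)$ is cohomologous to one which does not depend on the variable in $Z$.
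\end{itemize}

From now on, $\Ga=SL_n(\ZZ)$ with $n\geq3$. By \cite{CK}, every element of $\Ga$ is a product of a bounded number of elementary matrices $E_{ij}(k)$, $k\in\ZZ$. It follows that every finite dimensional unitary representation of $\Ga$ has finite image. Indeed, $E_{ij}(1)$ is the commutator of two elements which commute with it, so its eigenvalues in such a representation are roots of unity.

\step{First} \emph{Construction of $\N$ and $\si$.}

Consider the countable $\Ga$-set
$$\Omega=\Bigl(\Ga\sqcup\bigsqcup_{\Ga'}\Ga/\Ga'\Bigr)\times\NN,$$
where $\Ga'$ runs over the normal subgroups of finite index and $\Ga$ acts by left translations. Consider the following finitely many $\Ga$-equivariant maps from $\Omega$ to itself:
\begin{itemize}
\item the shift $(\omega,k)\mapsto(\omega,k+1)$;
\item the right translations by the elements of a finite symmetric generating set of $\Ga$;
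\item a map which is the identity on the finite orbits and sends $\Ga\times\{k\}$ onto the $k$-th finite orbit, for some enumeration of the finite orbits by $\NN$.
\end{itemize}
Every point of $\Omega$ is the image of $(1,0)\in\Ga\times\NN$ under a composition of these maps. Let $W$ be the vector space with basis $\Omega$ over the field $\FF_2$, and let $R$ be the unital ring of endomorphisms of $W$ generated by these maps. Then $R$ is finitely generated and commutes with $\Ga$, and $W$ is a cyclic $R$-module. Because of the shift, $Rw$ is infinite for every $w\neq0$.

Let $V=W^3$, with the action of the group $E=EL_3(R)$ generated by the elementary matrices. All $E$-orbits in $V\setminus\{0\}$ are infinite. The group $EL_3(R)$ has Property (T) by \cite{EJ}, and the pair $(R^2\rtimes EL_2(R),R^2)$ has the relative Property (T) by \cite{Kas}. As $R^3$ is a sum of two coordinate planes, $R^3\rtimes E$ has Property (T). So does its quotient $V\rtimes E$.

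We replace $E$ by a hyperbolic group, following an argument of Cornulier \cite{Cor}. Write $E$ as the direct limit of finitely presented groups $Q_k$, by truncating a presentation on finitely many generators. Then $V\rtimes E$ is the direct limit of the finitely generated groups $V\rtimes Q_k$, with surjective connecting maps. By \cite[Theorem 6.7]{Shalom}, some finitely presented Kazhdan group maps onto $V\rtimes E$. For large $k$, this map lifts to a surjection onto $V\rtimes Q_k$, which therefore has Property (T). By \cite[Theorem 1.1]{OW}, there is a surjection from a torsion-free hyperbolic group $\Lambda$ onto $Q_k$ whose kernel has Property (T). Then $V\rtimes\Lambda$ has Property (T), being an extension of one Kazhdan group by another.

The group $\Lambda$ is non-elementary and torsion-free, so its non-trivial conjugacy classes are infinite. Its orbits in $V\setminus\{0\}$ are infinite too. Hence every non-trivial element of $V\rtimes\Lambda$ has infinitely many conjugates under $\Lambda$. Let $\N$ be the von Neumann algebra of the group $V\rtimes\Lambda$. Then $\{u_h:h\in\Lambda\}'\cap\N=\CC1$, and $\N$ is a factor of type $II_1$, with Property (T) by \cite{CJ}. We have $\N=A\rtimes\Lambda$, where $A=L_\infty(X)$ and
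$$X=\widehat V=(\FF_2^3)^\Omega=Y\times Z.$$
Here $Y$ collects the coordinates in the finite orbits and $Z$ those in the free orbits. So $Z$ is isomorphic to the Bernoulli shift $[0,1]^\Ga$.

The action of $\Ga$ on $A$ commutes with that of $\Lambda$. It extends to a faithful action $\si$ on $\N$ which fixes every $u_h$. Hence $(\N^\si)'\cap\N=\CC1$. It follows that $\N^\si$ is an irreducible subfactor of type $II_1$ and that $\si$ is outer.

\medskip
Let $a$ be a cocycle in $\N$, and let $T_g\xi=a_g\si_g(\xi)$ be the representation on the module $L_a$. Let $e\in\N$ be a non-zero projection commuting with $T$. We shall find a non-zero $T$-invariant vector in $eL_2(\N)$. Left multiplication by its polar part is then a non-zero morphism from $L$ to $eL_a$. By (M4), this gives $L_a\cong L$, so that $a$ is a coboundary.

\step{Second} \emph{The set $\{ea_g:g\in\Ga\}$ is tight.}

We work in $M=\N\rtimes_\si\Ga=B\rtimes\Lambda$, where $B=A\rtimes\Ga$. Let $\lambda_g\in B$ be the canonical unitaries. Then $v_g=a_g\lambda_g$ defines a homomorphism from $\Ga$ to $\UU(M)$. For $i\ne j$, there is a copy of $\ZZ^2\rtimes SL_2(\ZZ)$ in $\Ga$ whose normal subgroup $\ZZ^2$ contains $E_{ij}(\ZZ)$. Let $D$ be the abelian von Neumann algebra generated by $v(\ZZ^2)$, and let $q$ be given by (R1).

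Suppose that $q\neq0$. By (R2) applied to $Dq$, the representation $g\mapsto\Ad(v_gq)$ of $\ZZ^2\rtimes SL_2(\ZZ)$ on $L_2(q\langle M,e_B\rangle q,\Tr)$ has almost invariant vectors. By the relative Property (T) \cite[Theorem 4.2.2]{BHV}, it has a non-zero $\ZZ^2$-invariant vector. This says that $Dq\prec B$, a contradiction.

Thus $q=0$ and $v(E_{ij}(\ZZ))$ is tight. By bounded generation, $v(\Ga)$ is tight. So is the set of all $ea_g=ev_g\lambda_g^*$.

\step{Third} \emph{There are a $\Ga$-invariant set $Y'\subset Y$ of positive measure, an integer $k\geq1$ and a cocycle $\omega$ over $Y'$ with values in $U(k)$ such that the restriction of $T$ to $eL_2(\N)$ contains the representation}
\begin{equation}\label{E:bundle}
(T_g\xi)(y)=\omega_g(y)\xi(g^{-1}y)\qquad(\xi\in L_2(Y',\CC^k)).
\end{equation}

Identify $L_2(\N)=\bigoplus_hu_hL_2(A)$ with $L_2(X,\ell_2(\Lambda))$. The commutant $\langle\N,e_A\rangle$ of the right action of $A$ becomes $L_\infty(X,\mathcal B(\ell_2(\Lambda)))$, and its trace $\Tr$ is the integral of the usual trace. The operator $\si_g$ acts by translation on $X$, and $a_g$ belongs to $\langle\N,e_A\rangle$. So conjugation by $T_g$ preserves this algebra and its trace. The projection $P_\Phi$ restricts on $L_2(\N)$ to $\sum_{h\in\Phi}u_he_Au_h^*$, which has finite trace. Let $x_0=ee_Ae$. By the second step, there is a finite set $\Phi$ such that
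$$\Tr(P_\Phi\,T_gx_0T_g^{-1})=\Tr(P_\Phi\, ea_ge_Aa_g^*e)=\Vert P_\Phi(ea_g)\Vert_2^2\geq\tau(e)/2\qquad(g\in\Ga).$$
Consider the closed convex hull of the $T_gx_0T_g^{-1}$ in $L_2(\langle\N,e_A\rangle,\Tr)$. Its element of least norm is therefore non-zero. It is positive, invariant and supported under $e$. A suitable spectral projection of it is a non-zero projection $r\leq e$ of finite trace which commutes with $T$.

The rank of $r(x)$ is a $\Ga$-invariant function of $x\in X$, finite almost everywhere. Choose $k\geq1$ such that the set where the rank is $k$ has positive measure. As $Z$ is weakly mixing, this invariant set is of the form $Y'\times Z$, up to a null set. A measurable choice of orthonormal bases of the ranges of the $r(x)$ identifies a subrepresentation of $eL_2(\N)$ with $L_2(Y'\times Z,\CC^k)$, on which $\Ga$ acts through a cocycle with values in $U(k)$. By (R3), the bases can be chosen so that the cocycle depends only on the variable in $Y'$. The functions which do not depend on $Z$ then form the representation \eqref{E:bundle}.

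\step{Fourth} \emph{Some non-zero vector $\xi\in eL_2(\N)$ is fixed by a normal subgroup $\Ga'$ of finite index.}

We use the fact that $Y$ is profinite, in the spirit of Ioana's work \cite{Ioana}. Let $\nu$ be the normalized measure on $Y'$. The coordinates in the first $j$ finite orbits define a finite partition $\mathcal P_j$ of $Y'$, from which we discard the null cells. The group $\Ga$ permutes the cells of $\mathcal P_j$. These partitions refine one another and generate the $\sigma$-algebra. Let $K_j$ be the operator on $L_2(Y',\CC^k)$ with the scalar kernel
$$K_j(y,y')=\sum_{C\in\mathcal P_j}\nu(C)^{-1/2}1_C(y)1_C(y').$$
Then $\Vert K_j\Vert_{HS}^2=k$, while for each $g\in\Ga$
\begin{align*}
\Vert T_gK_jT_g^{-1}-K_j\Vert_{HS}^2&=\sum_{C\in\mathcal P_j}\frac1{\nu(C)}\iint_{C\times C}\Vert\omega_g(y)-\omega_g(y')\Vert_{HS}^2\,d\nu(y)\,d\nu(y')\\
&=2\int_{Y'}\Vert\omega_g-\mathbf E(\omega_g\mid\mathcal P_j)\Vert_{HS}^2\,d\nu.
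\end{align*}
This tends to $0$ as $j\to\infty$. By Property (T), a non-zero Hilbert--Schmidt operator commutes with the representation \eqref{E:bundle}. So there is a non-zero finite dimensional invariant subspace, and $\Ga$ acts on it through a finite quotient.

\step{Fifth} \emph{There is a non-zero invariant vector in $eL_2(\N)$.}

Since $\Omega$ contains $(\Ga/\Ga')\times\NN$, the $\Ga$-space $X$ has $[0,1]^{\Ga/\Ga'}$ as a quotient. For $t\in\Ga/\Ga'$, let $q_t\in A$ be the indicator function of the event that the coordinate $t$ is the largest one. The $q_t$ form a partition of unity, and $\si_g(q_t)=q_{gt}$. Choose $t$ with $\xi q_t\neq0$. The vector $\xi q_t$ is fixed by $\Ga'$, so
$$\sum_{g\in\Ga/\Ga'}T_g(\xi q_t)=\sum_{g\in\Ga/\Ga'}T_g(\xi)q_{gt}$$
is a $T$-invariant vector of $eL_2(\N)$. It is non-zero because its terms are non-zero and mutually orthogonal.

\medskip
Thus every cocycle in $\N$ is a coboundary. View $\si$ as a homomorphism $\pi$ to $\OO(L_p(\N))$. Then $\pi^l=\pi^r=\si$ satisfies condition (b) of Theorem~\ref{T:main}, with the projection $1$. So $\pi$ is locally rigid, and Theorem~\ref{T:SL} is proved. \qed

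\subsection{Further examples}

\begin{example}
Let $\Ga$ be an infinite ICC Kazhdan group and $\N$ its von Neumann algebra. It is shown in \cite[Example 4.2]{Bekka} that the representation $\pi_0$ of $\Ga$ on $L_p(\N)$ by left multiplication is not locally rigid when $\Ga$ is of the form $H\times H$. For any such $\Ga$, the action $\pi_0^r$ is ergodic and $\pi_0^l$ is trivial. By Theorem~\ref{T:main}, $\pi_0$ is locally rigid if and only if there is a non-zero projection $e\in\N$ such that every homomorphism $\Ga\to\UU(e\N e)$ is trivial. In particular, $\pi_0$ is not locally rigid if $\Ga$ has a proper subgroup of finite index.
\end{example}

\begin{example}
Outer rigidity does not follow from corner stability, even for full factors. Let $\Ga$ be an infinite Kazhdan group, with its regular representation $\lambda$ on the real Hilbert space $H=\ell_2(\Ga,\RR)$. Voiculescu's free Gaussian functor gives an ergodic action $\si$ on the factor of the free group of infinite rank, which is full. Choose surjective linear isometries $W_k:H\oplus\RR\to H$ with $W_k\xi\to\xi$ for all $\xi\in H$. Then $W_k(\lambda\oplus1)W_k^{-1}\to\lambda$ strongly. The corresponding actions converge to $\si$ and are not ergodic. So $\si$ is not locally rigid.
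\end{example}

\begin{example}\label{E:McDuff}
Let $\R$ be the hyperfinite factor of type $II_1$. If $\N\cong\N\overline\otimes\R$ and $\Ga$ is a countably infinite group, then \emph{no} homomorphism $\pi:\Ga\to\OO(L_p(\N))$ is locally rigid. This extends \cite[Example 4.1]{Bekka}.

Indeed, writing $\R$ as an infinite tensor product of matrix algebras, we obtain isomorphisms $\Psi_k:\N\overline\otimes\R\to\N$ with $\Vert\Psi_k(x\otimes1)-x\Vert_2\to0$ for all $x\in\N$. Let $\kappa$ be an orthogonal representation of $\Ga$ on a separable infinite dimensional real Hilbert space $H$, and realize $\R$ as the Clifford factor of $H$. Extend $\kappa(g)$ to an automorphism $\beta_g$ of $\R$ if $g\in\Ga^+$, and to an anti-automorphism $\beta_g$ otherwise. Then the maps $g\mapsto\Psi_k(\pi(g)\otimes\beta_g)\Psi_k^{-1}$ are homomorphisms to $\OO(L_p(\N))$, and they converge to $\pi$.

If $\pi$ were locally rigid, its $G^+$-orbit would be open, and $\pi^l\otimes\beta|_{\Ga^+}$ would be conjugate to $\pi^l$. So $L_2(\N)$ would contain the complexification of $\kappa|_{\Ga^+}$, for every $\kappa$. Taking multiples of induced representations, we see that $L_2(\N)$ would contain all irreducible unitary representations of $\Ga^+$. There would then be only countably many of them, and the regular representation of $\Ga^+$ would be a direct sum of irreducible ones. This is impossible, since the von Neumann algebra of an infinite group has no minimal projection.
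\end{example}

\end{document}
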